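\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title{Fundamental groups at infinity of inward tame manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guilbault and Tinsley proved that the ends of an inward tame manifold with compact boundary have stable homology and semistable, indeed almost perfectly semistable, fundamental groups. We replace these conclusions by necessary and sufficient conditions. Stability holds for all local coefficient systems, and in that form their theorem has a converse. An inverse sequence of groups occurs at an inward tame end if and only if it has a presentation of a special kind. Each such sequence occurs in every dimension $n\geq6$, and six cannot be lowered. We also determine which sequences occur for contractible manifolds of these dimensions, which occur with semistable $\pi_2$, and which sequences of finite $p$-groups occur.
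\end{abstract}
\maketitle

\section{Introduction}

The papers \cite{Gui,GT1,GT2,GT3} of Guilbault and Tinsley extend Siebenmann's collaring theorem \cite{Si} to manifolds whose fundamental group at infinity is not stable. Their basic hypothesis is \emph{inward tameness}, that is, finite domination of all clean neighborhoods of infinity. For polyhedra this allows any inverse sequence of finitely presented groups to appear at infinity. For manifolds it does not. Call an inverse sequence
\[
G_0\twoheadleftarrow G_1\twoheadleftarrow G_2\twoheadleftarrow\cdots
\]
of finitely presented groups and surjections a \emph{tower}, and put $K_{ij}=\ker(G_j\to G_i)$ for $j\geq i$. The known restrictions are as follows.

\begin{theorem}[{\cite[Theorem 1.2]{GT1}, \cite[Theorem 1.2]{GT3}}]\label{known}
An inward tame manifold with compact boundary has finitely many ends. At each end, homology with constant coefficients is stable, and the fundamental group is pro-equivalent to a tower in which $\{H_1(K_{ij})\}_j$ is stable for every $i$.
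\end{theorem}

The last condition restates the \emph{almost perfect semistability} of \cite{GT3}. In the other direction, \cite[Theorem 1.3]{GT1} realizes one particular tower that is not perfectly semistable, in each dimension $n\geq6$, by an open manifold whose clean neighborhoods of infinity have finite homotopy type. Further families are realized in \cite{Ro} and \cite{GT3}, and Gu \cite{Gu} has shown that examples of this kind can be $\mathcal Z$-compactifiable. Two questions remain. Can the conclusion of Theorem \ref{known} be strengthened until it implies inward tameness? And exactly which towers occur?

We answer the first question by allowing local coefficients.

\begin{theorem}\label{tame}
A connected manifold with compact boundary is inward tame if and only if it has finitely many ends and, at each end,
\begin{enumerate}
\item the fundamental group is pro-equivalent to a tower, and
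\item homology is stable in all dimensions for every local coefficient system defined near that end.
\end{enumerate}
\end{theorem}

The answer to the second question is our main result. It uses presentations
\[
\langle x_1,x_2,\ldots\mid r_1,r_2,\ldots,\ s_1,s_2,\ldots\rangle
\]
of a whole tower. Roughly, such a presentation is \emph{tame} if, for each $i$ and all but finitely many $k$, the relator $r_k$ equals $x_k$ up to commutators of words that die in $G_i$, and $s_k$ is cancelled over $\Z G_i$ by an identity among the relators. Definition \ref{def} makes this precise.

\begin{theorem}\label{main}
Let $n\geq6$. For an inverse sequence of groups $\mathcal G$, taken up to pro-equivalence, the following are equivalent.
\begin{enumerate}
\item $\mathcal G$ is the fundamental group at an end of an inward tame manifold, of some dimension, with compact boundary.
\item $\mathcal G$ is represented by a tower with a tame presentation.
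\item $\mathcal G$ is the fundamental group at infinity of a one ended, simply connected open subset $M^n_*\subset S^n$ whose clean neighborhoods of infinity all have finite homotopy type.
\end{enumerate}
When these hold, $M^n_*$ can be chosen contractible if and only if $H_1(\mathcal G)$ and $H_2(\mathcal G)$ are pro-trivial. Some sequences satisfying {\rm(1)--(3)} occur at no end of an inward tame manifold with compact boundary of dimension less than $6$.
\end{theorem}

Call $\mathcal G$ \emph{realizable} if it satisfies (1)--(3). In two important cases realizability can be decided without mention of a presentation. The first involves the $\pi_2$-semistability hypothesis of \cite{Gui}.

\begin{theorem}\label{criteria}
\begin{enumerate}
\item[(a)] A tower is realized by an inward tame end with semistable $\pi_2$ if and only if $\{H_1(K_{ij})\}_j$ and $\{H_2(K_{ij})\}_j$ are stable for every $i$. In that case every inward tame end realizing it has semistable $\pi_2$.
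\item[(b)] A tower of finite $p$-groups is realizable if and only if its limit is a finitely presented pro-$p$ group in which every open subgroup has finite abelianization.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) yields manifolds as in \cite[Theorem 1.3]{GT1} whose groups at infinity are all finite $p$-groups (Example \ref{sl2}). Stability of $H_2(K_{ij})$ is not necessary for realizability (Example \ref{pi2}). Its natural weakening to finite generation is not sufficient, even for finite groups (Example \ref{nolevel}). This is the reason that Theorem \ref{main} is phrased in terms of presentations.
\end{remark}

Several ingredients are classical. For ends with stable fundamental group, the duality behind Theorem \ref{tame} is Quinn's duality between forward and reverse tameness; see \cite{HR}. The two kinds of relators are modeled on Kervaire's construction of homology spheres \cite{Ke}, and the contractible case of Theorem \ref{main} is a non-stable analog of his theorem. The low-dimensional obstruction adapts an argument of Hausmann and Weinberger \cite{HW}.

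Section \ref{background} sets up tame presentations and recalls the tools we need. Theorems \ref{tame}, \ref{main} and \ref{criteria} are proved in Sections \ref{stability}, \ref{proofmain} and \ref{proofcriteria}, respectively. We end with a question about dimension five.

\section{Definitions and Background}\label{background}

Terminology not explained here follows \cite[Section 2]{GT1}. Homology is integral unless coefficients are shown, and ``almost all'' means all but finitely many.

\subsection{Algebra of inverse sequences}

An inverse sequence is \emph{stable}, \emph{semistable} or \emph{pro-monomorphic} if it is pro-equivalent to a sequence of isomorphisms, surjections or injections, respectively. We use three standard facts about sequences of abelian groups.
\begin{itemize}
\item Stable is the same as semistable and pro-monomorphic. For a stable sequence and any large $j$, there is a $j'$ such that the limit projects isomorphically onto the image of term $j'$ in term $j$.
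\item Kernels, cokernels and extensions of stable sequences are stable \cite[Lemma 2.3]{GT1}, and $\varprojlim$ is exact on stable sequences.
\item If a sequence of chain complexes has surjective bonding maps and stable homology, then homology commutes with $\varprojlim$. This follows from the Milnor sequence.
\end{itemize}

We refer to the $j$th component of an element of an inverse limit as its value \emph{at level $j$}. A countable family of elements is \emph{null} if, at each level, almost all of them are trivial.

For a tower $\{G_j\}$ put
\[
\Lambda_j=\Z G_j,\qquad \Lambda=\varprojlim\Lambda_j,\qquad I_i=\ker(\Lambda\to\Lambda_i).
\]
We set $G_{-1}=1$, so that $I_{-1}$ is the augmentation ideal. If $\{z_k\}$ is a null family in an inverse limit of $\Lambda_j$-modules, then $\sum\lambda_kz_k$ is defined for arbitrary $\lambda_k\in\Lambda$, since the sum is finite at each level. We call it a \emph{combination} of the $z_k$, and an \emph{$I_i$-combination} if all $\lambda_k\in I_i$.

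In a product of copies of $\Lambda$, congruence mod $I_i$ is meant coordinatewise. A sequence in such a product is \emph{small} if, for each $i$, almost all of its terms are $0$ mod $I_i$.

Let $a_0<a_1<\cdots$ be non-negative integers, and put $a_{-1}=0$. Let $F_j$ be free on $x_1,\ldots,x_{a_j}$, and let $F_{j+1}\to F_j$ delete the new letters. A \emph{generating system} for $\{G_j\}$ consists of compatible surjections $F_j\to G_j$ whose kernels $R_j$ map onto one another. A \emph{presentation} is a generating system together with a null family in $\varprojlim R_j$ that normally generates $R_j$ at each level $j$. Thus a relator may involve infinitely many letters.

Let $C_1^j$ be the free left $\Lambda_j$-module on $e_1,\ldots,e_{a_j}$, so that $C_1=\varprojlim C_1^j=\prod_k\Lambda e_k$. The Fox derivative $d\colon F_j\to C_1^j$ is given by $dx_k=e_k$ and $d(ww')=dw+w\,dw'$. Put $\partial e_k=x_k-1$. Then $d$ identifies $R_j/[R_j,R_j]$ with the \emph{relation module}
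\[
L_j=\ker(\partial\colon C_1^j\to\Lambda_j);
\]
see \cite[II.5]{Br2}. The $L_j$ are finitely generated and map onto one another. Put $L=\varprojlim L_j\subset C_1$.

\begin{definition}\label{def}
A \emph{tame system} is a pair of null sequences $u_k,v_k\in L$ $(k\geq1)$ which together generate every $L_j$, and such that for each $i$ the following hold for almost all $k$:
\begin{enumerate}
\item[(T1)] $u_k\equiv e_k$ mod $I_i$;
\item[(T2)] $v_k$ is an $I_i$-combination of $u_1,u_2,\ldots,v_1,v_2,\ldots$.
\end{enumerate}
A presentation with relators $r_k,s_k$ $(k\geq1)$ is \emph{tame} if $u_k=dr_k$ and $v_k=ds_k$ form a tame system. Trivial relators are allowed.
\end{definition}

For instance, the tower of \cite[Section 4]{GT1} has the tame presentation with $r_k=x_k[x_k,x_{k-1}]^{-1}$ for $k\geq2$ and all other relators trivial.

\begin{lemma}\label{lift}
Every tower has a generating system. Every tame system comes from a tame presentation, after zeros have been inserted among the $v_k$.
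\end{lemma}

\begin{proof}
Given $F_j\to G_j$, lift it to $F_j\to G_{j+1}$. Add letters mapping into $K_{j,j+1}$ until $G_{j+1}$ is generated. For each $\rho$ in a finite set of normal generators of $R_j$, add also a letter $y$ with the same image in $G_{j+1}$ as $\rho$. Then $\rho y^{-1}\in R_{j+1}$ maps to $\rho$. This proves the first statement.

The groups $[R_j,R_j]$ map onto one another. Hence each $z\in L$ is $d\rho$ for some $\rho\in\varprojlim R_j$ that is trivial at all levels where $z$ vanishes. In this way $u_k,v_k$ lift to null sequences $r_k,s_k$.

Suppose that, with finitely many relators added, these normally generate $R_{j-1}$. Let $R'\subset R_j$ be their normal closure at level $j$. Then $R_j=R'[R_j,R_j]$, and $[R',R']$ maps onto $[R_{j-1},R_{j-1}]$. So each member of a finite set of normal generators of $R_j$ is congruent mod $R'$ to an element of $[R_j,R_j]$ that is trivial at level $j-1$. Lift these elements to $\varprojlim[R_l,R_l]$ and add them. The relators added over all $j$ form a null family with zero Fox derivatives, and we list them among the $s_k$.
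\end{proof}

We record two more observations. First, suppose that $u_k-e_k$ is small and that $t_k=\sum_l\lambda_{kl}e_l$ is null. Then
\begin{equation}\label{small}
t_k-\sum_l\lambda_{kl}u_l=\sum_l\lambda_{kl}(e_l-u_l)\quad\text{is small.}
\end{equation}
Indeed, only finitely many $e_l-u_l$ are non-zero mod $I_i$, and for each $l$ we have $\lambda_{kl}\in I_i$ for almost all $k$.

Second, $C_1^j/L_j$ is the augmentation ideal of $\Lambda_j$. So for a submodule $S_j\subset L_j$ and a right $\Lambda_j$-module $A$, the Tor sequence gives a natural exact sequence
\begin{equation}\label{hopf}
H_2(G_j;A)\longrightarrow A\otimes_{\Lambda_j}(L_j/S_j)\longrightarrow A\otimes_{\Lambda_j}(C_1^j/S_j).
\end{equation}
The first map is injective when $S_j=0$. By Shapiro's lemma, $H_q(G_j;\Lambda_i)=H_q(K_{ij})$.

\subsection{Topology of ends of manifolds}

As in \cite{GT1}, manifolds are PL. They have compact, possibly empty, boundary. A neighborhood of infinity is \emph{clean} if it is a closed subset and a codimension $0$ submanifold, misses $\partial M$, and has bicollared boundary. It is a \emph{$0$-neighborhood} if, moreover, it and its boundary are connected. A one ended $M$ has a cofinal sequence $\{N_j\}$ of $0$-neighborhoods. The sequences $\{\pi_q(N_j)\}$, based along a ray, and $\{H_q(N_j;A)\}$ are its homotopy and homology at infinity. When there are finitely many ends we treat them one at a time.

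Call a chain complex \emph{finitely dominated} if it is chain equivalent to a bounded complex of finitely generated projective modules, and \emph{homotopy finite} if these modules can be taken free. We use the following two results.

\begin{theorem}[Wall \cite{Wa}]\label{wall}
A connected CW complex $Y$ is finitely dominated (has finite homotopy type) if and only if $\pi_1Y$ is finitely presented and the $\Z[\pi_1Y]$-complex $C_*(\widetilde Y)$ is finitely dominated (homotopy finite).
\end{theorem}

\begin{theorem}[Brown \cite{Br1}]\label{brown}
A bounded complex $E$ of projective modules is finitely dominated if and only if the functors $A\mapsto H_q\Hom(E,A)$ commute with direct limits.
\end{theorem}

\section{Inward tameness and stability with local coefficients}\label{stability}

Theorem \ref{tame} comes from a statement about a single neighborhood of infinity.

\begin{proposition}\label{duality}
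Let $N\supset N_1\supset N_2\supset\cdots$ be a cofinal sequence of $0$-neighborhoods of infinity in a one ended $n$-manifold, and let $\Pi=\Z[\pi_1N]$. Then $C_*(\widetilde N)$ is finitely dominated if and only if $\{H_q(N_j;A)\}_j$ is stable for all $q$ and all right $\Pi$-modules $A$.
\end{proposition}

\begin{proof}
Triangulate $N$ with the $N_j$ as subcomplexes. The cochain complexes $E_j=C^*(N,N_j;\Pi)$ are finitely generated and free. Their union $E$ is the complex of compactly supported cochains of $\widetilde N$. Poincar\'e duality gives a chain equivalence
\begin{equation}\label{pd}
E\simeq C_{n-*}(\widetilde N,\partial\widetilde N),
\end{equation}
where left and right modules are identified by the orientation-twisted involution of $\Pi$. Since $\partial N$ is compact, $C_*(\widetilde N)$ is finitely dominated, or homotopy finite, exactly when $E$ is. Put
\[
T^q_j(A)=H_q(N,N_j;A)=H_q\Hom_\Pi(E_j,A).
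\]
By the exact sequences of the pairs $(N,N_j)$, the stability condition in the statement is equivalent to stability of all $\{T_j^q(A)\}_j$.

Suppose that $f\colon E\to B$ and $g\colon B\to E$ are inverse chain equivalences, with $B$ bounded, finitely generated and projective. Then $g(B)\subset E_j$ for large $j$, and a homotopy $gf\simeq\mathrm{id}$ carries each $E_j$ into some $E_{j'}$. So $f$ and $g$ induce a pro-equivalence between $\{T_j^q(A)\}_j$ and the constant sequence $H_q\Hom(B,A)$.

Conversely, suppose all these sequences are stable. Then $H_q\Hom(E,A)=\varprojlim_jT^q_j(A)$. Let $A=\varinjlim A_\alpha$ and put $A'=A\oplus\bigoplus A_\alpha$. There are $j<j'$ for which
\[
H_q\Hom(E,A')\longrightarrow\operatorname{im}\bigl(T^q_{j'}(A')\to T^q_j(A')\bigr)
\]
is an isomorphism. By naturality the same $j,j'$ work for each summand of $A'$. The functor on the right commutes with direct limits, so $\varinjlim H_q\Hom(E,A_\alpha)=H_q\Hom(E,A)$. Now apply Theorem \ref{brown}.
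\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
Necessity follows from Theorem \ref{known} and Proposition \ref{duality}. For sufficiency we may assume there is one end. Given a $0$-neighborhood $N$, use (1) to choose a $0$-neighborhood $N'\subset\Int N$ such that $\pi_1N'\to\pi_1N$ factors through a finitely presented group $H$. By Van Kampen's theorem, $\pi_1N$ is a retract of the pushout of
\[
\pi_1(N-\Int N')\longleftarrow\pi_1(\partial N')\longrightarrow H.
\]
This pushout is finitely presented, and hence so is its retract. By (2), Proposition \ref{duality} and Theorem \ref{wall}, $N$ is finitely dominated.
\end{proof}

It will be convenient to replace the $N_j$ by finite complexes. The argument is a standard one from shape theory.

\begin{lemma}\label{models}
An inward tame end is pointed pro-homotopy equivalent to an inverse sequence of finite connected complexes $X_j$ for which $G_j=\pi_1X_j$ is a tower. The sequences $\{H_q(X_j;A)\}_{j\geq i}$ are stable for all $q$, all $i$ and all $\Lambda_i$-modules $A$.
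\end{lemma}

\begin{proof}
Pointed finite dominations of the $N_j$ give an equivalent sequence of finite connected complexes $Y_j$, as in \cite[Lemma 2.4]{GT1}. By semistability we may assume that $\pi_1Y_{j+1}$ and $\pi_1Y_{j+2}$ have the same image in $\pi_1Y_j$. Then $\pi_1Y_{j+1}$ is generated by the image of $\pi_1Y_{j+2}$ and finitely many loops that die in $Y_j$. Attach $2$-cells to $Y_{j+1}$ along these loops to get $X_j$. The bonding map factors as $Y_{j+1}\to X_j\to Y_j$, and $X_{j+1}\to Y_{j+1}\to X_j$ is onto on $\pi_1$. Stability follows from Proposition \ref{duality}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Clearly (3) implies (1). We first prove that (1) implies (2) and prepare the algebra for the contractible case. Next we construct the manifolds, and finally we treat low dimensions.

\subsection{Group Theory}

\begin{proposition}\label{necessary}
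The tower of Lemma \ref{models} has a tame presentation.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Compatible bases.} Assume that each $X_j$ has one vertex and that the bonding maps are cellular. Put $F_j=\pi_1(X_j^{(1)})$ and $C^j_q=C_q(\widetilde X_j)$. We arrange that the maps $F_j\to G_j$ form a generating system, and that for $q\geq2$ the map $C_q^{j+1}\to C_q^j$ sends part of a basis bijectively to a basis and the rest to zero.

Suppose bases have been chosen for $X_j$. Enlarge $X_{j+1}$ by the following elementary expansions, extending $f\colon X_{j+1}\to X_j$ over each.
\begin{itemize}
\item For each basis letter $x$ of $F_j$, choose an edge loop $w$ with $f(w)=x$ in $G_j$. Add a $1$-cell $y$ and a $2$-cell along $yw^{-1}$, and send $y$ to $x$.
\item For each $q\geq2$ and each basis element of $C_q^j$, wedge on a $q$-ball. Map it to $(X_j^{(q)},X_j^{(q-1)})$ so as to represent that element; the relative Hurewicz theorem permits this.
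\item For each $2$-cell of $X_j$, wedge on a disk mapped by its characteristic map. This makes $R_{j+1}\to R_j$ onto. Wedge on one more disk, mapped to the vertex, so that the ranks increase.
\end{itemize}
In each positive dimension some of the cells now map bijectively to the chosen basis. Alter the others by Nielsen moves or elementary basis changes so that they map trivially. This completes the induction. The limits $C_q=\varprojlim C_q^j$ are products of copies of $\Lambda$, and $\partial\colon C_1\to C_0=\Lambda$ is as in Section \ref{background}.

\smallskip\noindent
\textbf{Step 2.} \emph{If $z_k\in C_q$ is null and $\partial z_k$ is small, there is a null sequence $w_k\in C_{q+1}$ such that $z_k-\partial w_k$ is small.}

Fix $i$. The reduction of $C$ mod $I_i$ is $\overline C=\varprojlim_jC_*(X_j;\Lambda_i)$. By stability, $H_q(\overline C)=\varprojlim_j H_q(X_j;\Lambda_i)$, and this group injects into one of the terms. For almost all $k$ the reduction $\bar z_k$ is a cycle that vanishes at that level. Hence $\bar z_k=\partial\bar w_k$ for some $\bar w_k$.

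We can make $\bar w_k$ null. Given $j$, choose $j'$ so that the image of $H_{q+1}(X_{j'};\Lambda_i)$ at level $j$ equals that of $H_{q+1}(\overline C)$. If $\bar z_k$ vanishes at level $j'$, then $\bar w_k$ is a cycle there. Since boundaries lift to $\overline C$, it follows that $\bar w_k$ agrees at level $j$ with a cycle of $\overline C$. Subtract this cycle, using for each $k$ the largest $j\leq k$ to which the argument applies.

Lifting coordinates, with zero lifted to zero, gives a null sequence $w_k^i\in C_{q+1}$. Choose $k_0<k_1<\cdots$ so that, for $k\geq k_i$, the chain $w^i_k$ vanishes at level $i$ and $z_k\equiv\partial w_k^i$ mod $I_i$. Set $w_k=w^i_k$ for $k_i\leq k<k_{i+1}$, and $w_k=0$ for $k<k_0$.

\smallskip\noindent
\textbf{Step 3.} \emph{The tame system.} The sequence $\partial e_k=x_k-1$ is small. So Step 2 gives a null sequence $w_k\in C_2$ for which $u_k=\partial w_k$ satisfies (T1). Let $c_1,c_2,\ldots$ be the basis elements of $C_2$, write $\partial c_k=\sum_l\lambda_{kl}e_l$, and put
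\[
z_k=c_k-\sum_l\lambda_{kl}w_l,\qquad v_k=\partial z_k=\partial c_k-\sum_l\lambda_{kl}u_l .
\]
The $\partial c_k$ generate every $L_j$, so the $u_k$ and $v_k$ do too. For fixed $l$ the sequence $\lambda_{kl}$ is null. Hence $z_k$ is null, and $v_k$ is small by \eqref{small}. By Step 2, $z_k$ differs by a boundary from a small sequence $\sum_l\mu_{kl}c_l$. Applying $\partial$ gives
\[
v_k=\sum_l\mu_{kl}v_l+\sum_m\Bigl(\sum_l\mu_{kl}\lambda_{lm}\Bigr)u_m .
\]
This is (T2), and Lemma \ref{lift} completes the proof.
\end{proof}

Call a tame system \emph{acyclic} if (T1) and (T2) hold for $i=-1$ and \emph{every} $k$.

\begin{lemma}\label{acyclic}
If a tower has a tame system and $\{H_1(G_j)\}$ and $\{H_2(G_j)\}$ are pro-trivial, then it has an acyclic tame system.
\end{lemma}

\begin{proof}
Write $I=I_{-1}$. Choose $m$ with $u_k\equiv e_k$ mod $I$ for $k>m$. Each $G_j$ is perfect. So for $k\leq m$ some finite combination of the $u$'s and $v$'s agrees with $e_k$ mod $I$ in the first $m$ coordinates. Correct the other coordinates by a combination of the $u_l$ with $l>m$. Use the results as new $u_1,\ldots,u_m$, and list the old ones among the $v$'s. Now $u_k\equiv e_k$ mod $I$ for all $k$.

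Given $i$, choose $i'\geq i$ so that $u_l\equiv e_l$ mod $I_i$ for $l>a_{i'}$. For $i=-1$ take $i'=-1$. We claim that
\begin{equation}\label{ideal}
\text{every $\mu\in I_{i'}$ is an $I_i$-combination of the elements $x_l-1$.}
\end{equation}
Since the $L_j$ map onto one another, $\mu=\partial z$ for some $z=\sum\nu_le_l$ vanishing at level $i'$. Then $z-\sum_{l>a_{i'}}\nu_lu_l$ has boundary $\mu$ and is $0$ mod $I_i$. This proves the claim.

Only finitely many $v_k$ violate (T2) for $i=-1$. Replace each of them by the null sequence $(x_l-1)v_k$, $l\geq1$. Apply \eqref{ideal} to $\mu=x_l-1$, and to the coefficients of the discarded elements in the expressions (T2). This shows that the new family satisfies (T2), with no exceptions when $i=-1$.

It remains to check generation. The span of the new family at level $j$ contains $IL_j$ and the $u_k$. By \eqref{hopf}, $L_{j'}/IL_{j'}$ is generated by the $u_k$ and $H_2(G_{j'})$. Choose $j'$ so that $H_2(G_{j'})\to H_2(G_j)$ is zero. Projecting to level $j$ shows that the $u_k$ generate $L_j/IL_j$.
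\end{proof}

\subsection{Construction of $M_*^n$}

Fix a tame presentation of $\{G_j\}$ and an integer $n\geq6$. The manifold will be the complement of a compactum in $S^n$.

\smallskip\noindent
\textbf{Step 1.} \emph{A sequence of $3$-complexes.} Let $C_2=\prod\Lambda\hat r_k\times\prod\Lambda\hat s_k$, with $\partial\hat r_k=dr_k$ and $\partial\hat s_k=ds_k$. For each $k$, take the largest $i$ with $-1\leq i\leq k$ for which (T2) holds. The corresponding identity is a cycle $\sigma_k\in C_2$ with $\sigma_k\equiv\hat s_k$ mod $I_i$. If there is no such $i$, put $\sigma_k=0$. Then $\sigma_k-\hat s_k$ is small.

Choose increasing sequences $b_j\leq b'_j$ such that $r_k$ and $s_k$ are trivial at level $j$ for $k>b_j$, and $\sigma_k\equiv\hat s_k$ mod $I_j$ for $k>b'_j$. Let $Y_j$ be the $2$-complex of the presentation
\[
G_j=\langle x_k\ (k\leq a_j)\mid r_k,s_k\ (k\leq b_j)\rangle .
\]
Coordinate projection takes $\sigma_k$ to an element of $H_2(\widetilde Y_j)=\pi_2Y_j$, which is zero for $k>b'_j$. Form $X_j$ by attaching a $3$-cell $\hat\sigma_k$ along this element for each $k\leq b'_j$.

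Deletion of letters extends, one skeleton at a time, to a cellular map $X_{j+1}\to X_j$ that induces the coordinate projections on chains. Indeed, each attaching map is sent, up to homotopy in the lower skeleton, either to the attaching map of the cell with the same name or, if there is no such cell, to a constant.

Fix $i$. There is an $m$ such that, for $k>m$,
\[
\partial\hat\sigma_k\equiv\hat s_k,\qquad\partial\hat s_k\equiv0,\qquad\partial\hat r_k\equiv e_k,\qquad\partial e_k\equiv0\pmod{I_i}.
\]
The complex $\varinjlim_jC^*(X_j;\Lambda_i)$ is free on the duals of all the cells. The cochains that vanish on all cells of index $k>m$ form a finitely generated free subcomplex $D_i$, and the displayed formulas show that the quotient is acyclic. Thus
\begin{equation}\label{finite}
D_i\longrightarrow\varinjlim_jC^*(X_j;\Lambda_i)\quad\text{is a quasi-isomorphism.}
\end{equation}
For an acyclic system and $i=-1$ we may take $m=0$, so that $D_{-1}=\Z$.

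\smallskip\noindent
\textbf{Step 2.} \emph{Nested thickenings.} We construct compact $n$-manifolds $W_j\subset\Int W_{j-1}$ in $S^n$ and homotopy equivalences $X_j\to W_j$ that commute with the bonding maps up to pointed homotopy. Begin with a ball $W_{-1}$ and a point $X_{-1}$. Replace $X_j$ by a finite simplicial $3$-complex, and put the composite $g\colon X_j\to X_{j-1}\to\Int W_{j-1}$ in general position. For $n\geq7$ it is an embedding, and we set $X_j'=g(X_j)$.

For $n=6$ we use Stallings's method of embedding up to homotopy type. The map $g$ has finitely many double points, so $g(X_j)\simeq X_j\vee S^1\vee\cdots\vee S^1$. Since $G_j\to G_{j-1}$ is onto, each new circle $\gamma$ is homotopic in $W_{j-1}$ to a loop $\gamma'$ of $X_j$. Span each $\gamma^{-1}\gamma'$ by a disk. As $2+3<6$, the interiors of these disks can be made embedded, pairwise disjoint, and disjoint from $g(X_j)$. Their union with $g(X_j)$ is a polyhedron $X'_j$ of dimension at most $3$, and $X_j\to X_j'$ is a homotopy equivalence.

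In either case let $W_j$ be a regular neighborhood of $X'_j$. Put
\[
\Omega=\bigcap_jW_j,\qquad M_*^n=S^n-\Omega,\qquad N_j=W_j-\Omega .
\]
For $l>j$ we have $W_j-\Int W_l\simeq W_j-X_l'$. Since $X'_l$ has codimension at least $3$, this space is connected and its inclusion into $W_j$ is a $\pi_1$-isomorphism. Taking the union over $l$ shows that $N_j$ is connected and that $\pi_1N_j\to\pi_1W_j=G_j$ is an isomorphism. The same argument shows that $M_*^n$ is simply connected. The $N_j$ are cofinal clean neighborhoods of infinity, so $M_*^n$ is one ended and has fundamental group $\{G_j\}$ at infinity.

\smallskip\noindent
\textbf{Step 3.} \emph{Finiteness.} Fix $i\geq0$ and consider the exact sequence of singular cochain complexes
\[
0\to\varinjlim_jC^*(W_i,W_j;\Lambda_i)\to C^*(W_i;\Lambda_i)\to\varinjlim_jC^*(W_j;\Lambda_i)\to0 .
\]
The middle term is quasi-isomorphic to a finite free complex because $W_i$ is compact. So is the right term: map $D_i\subset C^*(X_j;\Lambda_i)$ into it using one large $j$, and apply \eqref{finite}. The left term therefore has the same property. By excision of $\Omega$, it is quasi-isomorphic to the complex $E$ of \eqref{pd} for $N=N_i$. Since $E$ is bounded and free, it is homotopy finite.

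By \eqref{pd} and Theorem \ref{wall}, $N_i$ has finite homotopy type. Any clean neighborhood of infinity is the union of some $N_i$ and a compact manifold along $\partial N_i$, so it too has finite homotopy type. This proves that (2) implies (3).

\smallskip\noindent
\textbf{Step 4.} \emph{Contractibility.} If $H_1(\mathcal G)$ and $H_2(\mathcal G)$ are pro-trivial, start from an acyclic system, using Lemmas \ref{acyclic} and \ref{lift}. By \eqref{finite} with $i=-1$, the compactum $\Omega$ has the \v Cech cohomology of a point. Alexander duality shows that the simply connected manifold $M_*^n$ is acyclic, and hence contractible.

Conversely, let $M_*^n$ be contractible and $q\in\{1,2\}$. Then
\[
H_q(N_j)\cong H_{q+1}(M_*^n,N_j)\cong H^{n-q-1}(M_*^n-\Int N_j).
\]
This sequence is pro-trivial, since each compact set contracts in a larger one. So is its quotient $\{H_q(\pi_1N_j)\}$.

\subsection{Dimensions less than six}

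For an inward tame end and a fixed coefficient field, let $\beta_q$ be the dimension of $\varprojlim H_q(N_j)$, which is finite. Put $\chi_\infty=\sum(-1)^q\beta_q$.

\begin{lemma}\label{euler}
Let $N$ be an orientable $0$-neighborhood of an inward tame end of an $n$-manifold. Then $\beta_q=\beta_{n-1-q}$. If $n=5$, passing to a one ended $d$-fold regular cover of $N$ multiplies $\chi_\infty$ by $d$.
\end{lemma}

\begin{proof}
Let $Y$ be the double of $N$, let $h_q=\dim H^q(Y)$, and let $\rho_q$ be the rank of $H_c^q(Y)\to H^q(Y)$. Poincar\'e duality gives $\dim H^q_c(Y)=h_{n-q}$ and $\rho_q=\rho_{n-q}$. The exact sequence for the cohomology of $Y$ at infinity then yields
\[
2\beta_q=(h_q-\rho_q)+(h_{n-1-q}-\rho_{n-1-q}).
\]
This proves the symmetry, and shows that $\chi_\infty=\chi(Y)$ for odd $n$. The Euler characteristic of a finitely dominated space is multiplicative in finite regular covers, because finitely generated projective modules over the integral group ring of a finite group are rationally free \cite{Sw}.
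\end{proof}

The group $S=SL_3(\F_7)$ has $H_1=H_2=0$ \cite{St}. Let $d=|S|$, choose $r$ with $\binom{3r+1}{2}>6r+2d$, and put
\[
V=(\F_7^3)^r,\qquad P=V\rtimes S.
\]
The central scalar $2\in S$ acts as $2$ on $H_1(V)$ and as $4$ on $H_2(V)=\bigwedge^2V$. Central elements act trivially on homology, so $H_*(S;H_q(V))=0$ for $q=1,2$. Hence $H_1(P)=H_2(P)=0$.

Let $G_j$ be the free product of $j$ copies of $P$, with bonding maps that delete the last factor. Each $K_{ij}$ is a free product of copies of $P$. So this tower is realizable by Proposition \ref{sufficient} below, whose proof is purely algebraic.

Suppose it occurs in dimension $n\leq5$. The groups are perfect, so small neighborhoods of the end are orientable. For $j\geq m\geq1$ consider $G_j\to G_m\to P\to S$, where the middle map is the identity on each factor. Its kernel is a free product of $m$ copies of $V$, a free group of rank $(m-1)(d-1)$, and copies of $P$. A small $0$-neighborhood has a corresponding one ended, inward tame $d$-fold cover. Over $\F_7$, the end of this cover satisfies
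\[
\beta_0=1,\qquad\beta_1=3rm+(m-1)(d-1),\qquad\beta_2\geq m\binom{3r+1}2>2\beta_1+m .
\]
For $n\leq4$ this contradicts $\beta_2=\beta_{n-3}$. For $n=5$ it gives $d\chi_\infty=2-2\beta_1+\beta_2>m$ for every $m$, where $\chi_\infty$ belongs to the original end. This is impossible, and the proof of Theorem \ref{main} is complete. \qed

\section{Proof of Theorem \ref{criteria}}\label{proofcriteria}

Fix a tower and a generating system. Almost perfect semistability supplies half of a tame system.

\begin{lemma}\label{half}
If $\{H_1(K_{ij})\}_j$ is stable for every $i$, there is a null sequence $u_k\in L$ satisfying {\rm(T1)}.
\end{lemma}

\begin{proof}
The bonding maps of $\{H_1(K_{ij})\}_j$ are onto. So for each $i$ there is an $i^+>i$ with $K_{i^+j}\subset[K_{ij},K_{ij}]$ for all $j\geq i^+$. Since $R_j\to R_i$ is onto, each element of $K_{ij}$ is represented by an element of $\varprojlim F_l$ that is trivial at level $i$.

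Let $k>a_{i^+}$, and put $i_0=i$ and $i_{t+1}=i_t^+$. The letter $x_k$ dies in $G_{i_1}$. Inductively choose a product $w_t$ of commutators of elements trivial at level $i_t$, such that $x_kw_0\cdots w_t$ dies in $G_{i_{t+2}}$. The product $r_k=x_kw_0w_1\cdots$ is finite at each level and lies in $\varprojlim R_j$. It is trivial at level $i$, and $dr_k\equiv e_k$ mod $I_i$. For each $k$ use the largest possible $i$ and set $u_k=dr_k$. Set $u_k=0$ if no $i$ is possible.
\end{proof}

\subsection{Semistability of $\pi_2$}

\begin{proposition}\label{sufficient}
If $\{H_1(K_{ij})\}_j$ and $\{H_2(K_{ij})\}_j$ are stable for every $i$, the tower has a tame presentation.
\end{proposition}

\begin{proof}
Take $u_k$ from Lemma \ref{half}. The $L_j$ are finitely generated and map onto one another, so some null sequence $t_k=\sum_l\lambda_{kl}e_l$ in $L$ generates them all. Put $v_k=t_k-\sum_l\lambda_{kl}u_l$. The $u_k$ and $v_k$ generate every $L_j$, and $v_k$ is small by \eqref{small}.

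Let $L^{(i)}$ be the set of elements of $L$ that lie in $I_iL_j$ at every level $j$. By \eqref{hopf}, an element $z\in L$ with $z\equiv0$ mod $I_i$ determines a class in $\varprojlim_jH_2(K_{ij})$, and this class is zero exactly when $z\in L^{(i)}$. So stability provides a level $j(i)\geq i$ such that, for $z\in L$,
\begin{equation}\label{detect}
\text{if $z\equiv0$ mod $I_i$ and $z$ vanishes at level $j(i)$, then $z\in L^{(i)}$.}
\end{equation}
In particular, almost all $v_k$ lie in $L^{(i)}$. It is now enough to show that every $z\in L^{(i)}$ is an $I_i$-combination of the $u$'s and $v$'s.

Choose $j\geq j(i+1)$ so that, for $k>a_j$, the element $u_k$ vanishes at level $j(i+1)$ and $u_k\equiv e_k$ mod $I_{i+1}$. After subtracting a finite $I_i$-combination, we may assume that $z$ vanishes at level $j$. Write $z=\sum\nu_ke_k$. All $\nu_k$ lie in $I_i$, and $\nu_k\in I_{i+1}$ for $k\leq a_j$. By \eqref{detect},
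\[
z-\sum_{k>a_j}\nu_ku_k\in L^{(i+1)}.
\]
Repeat with $i+1,i+2,\ldots$ in place of $i$. The successive coefficients lie in $I_i,I_{i+1},\ldots$, so their sums converge in $I_i$. The remainders eventually vanish at each level. This proves (T2), and Lemma \ref{lift} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criteria}(a)]
Consider any inward tame end realizing the tower, and model it by $\{X_j\}$ as in Lemma \ref{models}. Fix $i$. For large $j$ there are compatible surjections $\pi_1X_j\to G_i$. Let $\widehat X_j$ be the corresponding covers. They have stable homology, and $\{\pi_1\widehat X_j\}$ is pro-equivalent to $\{K_{ij}\}_j$. Thus $\{H_1(K_{ij})\}_j$ is stable. Let $\Sigma_j$ be the Hurewicz image of $\pi_2X_j$ in $H_2(\widehat X_j)$. Hopf's sequence reads
\[
0\to\Sigma_j\to H_2(\widehat X_j)\to H_2(\pi_1\widehat X_j)\to0 .
\]
If $\{\pi_2X_j\}$ is semistable, then $\{\Sigma_j\}$ is semistable and pro-monomorphic. So it is stable, and therefore $\{H_2(K_{ij})\}_j$ is stable.

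Conversely, assume the stability conditions. A realization exists by Proposition \ref{sufficient} and Theorem \ref{main}. For any realization and any $i$, the sequence $\{\Sigma_j\}$ is stable. Given $l$, choose $i$ so that $\pi_1X_j\to\pi_1X_l$ factors through $G_i$ for large $j$. Then $\widehat X_j\to X_l$ lifts to $\widetilde X_l$. So the image of $\pi_2X_j$ in $\pi_2X_l=H_2(\widetilde X_l)$ is the image of $\Sigma_j$, which is eventually independent of $j$.
\end{proof}

\subsection{Towers of finite $p$-groups}

Let $G=\varprojlim G_j$ be a pro-$p$ group. Recall that $G$ is finitely presented if and only if $H^q(G;\F_p)=\varinjlim H^q(G_j;\F_p)$ is finite for $q=1,2$ \cite[I.4]{Se}. Every open subgroup of $G$ contains some $\ker(G\to G_i)$ with finite index. So all open subgroups have finite abelianization if and only if all $\{H_1(K_{ij})\}_j$ are stable.

\begin{proof}[Proof of Theorem \ref{criteria}(b)]
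For a realizable tower, the sequences $\{H_1(K_{ij})\}_j$ are stable, as shown above. Also, for $q=1,2$ the group $H^q(G;\F_p)$ embeds in the finite group $\varinjlim H^q(N_j;\F_p)$. This proves necessity. For sufficiency, take $u_k$ from Lemma \ref{half}, and choose $m_i$ with $u_k\equiv e_k$ mod $I_i$ for $k>m_i$.

\smallskip\noindent
\textbf{Step 1.} \emph{Generating at $p$.} Let $U_j$ be the quotient of $\F_p\otimes_{\Lambda_j}L_j$ by the span of the $u_k$. By \eqref{hopf}, the image of $H_2(G_{j'};\F_p)$ has codimension at most $m_0$ in $U_{j'}$. Projecting from a large level $j'$ gives $\dim U_j\leq m_0+\dim H^2(G;\F_p)$. So the surjections $U_{j+1}\to U_j$ are eventually isomorphisms, and a finite set $T\subset L$ spans every $U_j$.

Let $S_j\subset L_j$ be the submodule generated by $T$ and the $u_k$, and put $Q_j=L_j/S_j$. Then $\F_p\otimes_{\Lambda_j}Q_j=0$. The augmentation ideal of $\F_pG_j$ is nilpotent, so $Q_j=pQ_j$. Hence $Q_j$ is finite of order prime to $p$.

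\smallskip\noindent
\textbf{Step 2.} \emph{Decomposing the rest.} Since $H_2(K_{ij})$ is a $p$-group, \eqref{hopf} embeds $\Lambda_i\otimes_{\Lambda_j} Q_j$ in $\Lambda_i\otimes_{\Lambda_j}(C_1^j/S_j)$. For large $j$ the latter module does not depend on $j$: it is $\Lambda_i^{m_i}$ modulo the projections of $T$ and $u_1,\ldots,u_{m_i}$. So the surjections between the finite groups $\Lambda_i\otimes_{\Lambda_j} Q_j$ are eventually isomorphisms.

Let $\epsilon_i$ act on $Q=\varprojlim Q_j$ by averaging over $K_{ij}$ at each level $j\geq i$. Then $\epsilon_iQ_j\cong\Lambda_i\otimes_{\Lambda_j} Q_j$, so $\epsilon_iQ$ is finite. Each $Q_j$ is generated by the images of the finite sets $\epsilon_0Q$ and $(\epsilon_{i+1}-\epsilon_i)Q$, $i\geq0$. Every element of $Q$ lifts to $L$, since the $S_j$ map onto one another.

\smallskip\noindent
\textbf{Step 3.} \emph{Each $y\in(\epsilon_{i+1}-\epsilon_i)Q$ has a lift $v\in L$ which is an $I_i$-combination of $v$, $T$ and the $u_k$.}

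Choose an integer $a$ with $a|K_{i,i+1}|\equiv1$ modulo the order of $y$. Put $\lambda=a\sum_g(1-g)\in I_i$, where $g$ runs over a set of lifts to $G$ of the elements of $K_{i,i+1}$. Since $\epsilon_{i+1}y=y$ and $\epsilon_iy=0$, we have $\lambda y=y$. The element $\theta=1-\lambda$ is unipotent mod $p$ at each level. So it acts injectively, with finite cokernel, on every finitely generated $\Z$-free $\Lambda_j$-module.

Let $z\in L$ lift $y$, so that $\theta z_j\in S_j$ at every level $j$. Choose an increasing sequence $b_j$ such that $u_k$ vanishes at level $j$ for $k>b_j$. Let $B_j$ be the free $\Lambda_j$-module on $T$ and $u_1,\ldots,u_{b_j}$, with its surjection $\phi\colon B_j\to S_j$. The sets
\[
\{c\in B_j/\theta B_j:\ \phi(c)\equiv\theta z_j\bmod\theta S_j\}
\]
are finite and non-empty, so their inverse limit is non-empty. As the $\theta B_j$ map onto one another, a point of this limit is represented by some $c\in\varprojlim B_j$.

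At each level, $\phi(c)=\theta z'_j$ for some $z'_j\in z_j+S_j$. Injectivity of $\theta$ on $L_j$ makes the $z'_j$ compatible. Thus $z'\in L$ lifts $y$, and so does $v=\lambda z'$. Finally $v=\lambda v+\lambda\phi(c)$, as required.

\smallskip
Let the $v_k$ consist of $T$, lifts of the elements of $\epsilon_0Q$, and the lifts from Step 3. For each $i$, Step 3 contributes finitely many elements, all of which vanish at level $i$. So we have a tame system, and Lemma \ref{lift} and Theorem \ref{main} finish the proof.
\end{proof}

\subsection{Examples}

\begin{example}\label{sl2}
For an odd prime $p$ let $\Gamma_j=\ker\bigl(SL_2(\Z/p^{j+1})\to SL_2(\Z/p)\bigr)$. The limit is a uniform pro-$p$ group, so it is finitely presented \cite[Chapter 4]{DDMS}. Its open subgroups have finite abelianization because $\mathfrak{sl}_2(\mathbb Q_p)$ is perfect. Thus $\{\Gamma_j\}$ is realizable. The $\Gamma_j$ have no non-trivial perfect subgroups, so by \cite[Lemma 4.1 and Theorem 1.1]{GT1} the resulting manifolds are not pseudo-collarable.
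\end{example}

In the next two examples $p_1,p_2,\ldots$ are distinct primes greater than $p$, and $J_k=SL_{p_k}(\F_{q_k})$ with $q_k\equiv1$ mod $p_k$. The group $J_k$ has center $\Z/p_k$, and $H_1(J_k)=H_2(J_k)=0$ \cite{St}.

\begin{example}\label{pi2}
Let $P_k$ be $J_k$ modulo its center, so that $H_2(P_k)=\Z/p_k$, and let $G_j=P_1*\cdots*P_j$. Present each $P_k$ on its own letters, with relation module $L(k)$ and augmentation ideal $I(k)$. By \eqref{hopf}, $L(k)$ is generated by the following elements:
\begin{itemize}
\item one element $u_l\equiv e_l$ mod $I(k)$ for each letter $x_l$;
\item finitely many generators $v$ of $I(k)L(k)$;
\item one element $\tau_k$ with $p_k\tau_k\in I(k)L(k)$.
\end{itemize}
Since $P_k$ is perfect, $I(k)^2=I(k)\subset I_{k-1}$, so the $v$'s satisfy (T2). By the Chinese remainder theorem, the single element $\sum_k\tau_k$ can replace all the $\tau_k$. This gives a tame system.

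The kernels in this tower are perfect, so $M_*^n$ is pseudo-collarable by \cite[Theorem 1.1]{GT2}. But $H_2(K_{0j})=\bigoplus_{k\leq j}\Z/p_k$ is not stable. Hence a pseudo-collar need not have semistable $\pi_2$.
\end{example}

In a realizable tower of finite groups, each $\{H_1(K_{ij})\}_j$ is stable. Also each $\varprojlim_jH_2(K_{ij})$ is topologically finitely generated, since the finitely generated group $\varprojlim_j H_2(N_j;\Lambda_i)$ has dense image in it. Our last example shows that these two conditions are not sufficient.

\begin{example}\label{nolevel}
With $\Gamma_j$ as in Example \ref{sl2}, put $\Delta_{ij}=\ker(\Gamma_j\to\Gamma_i)$ and $V_m=\ker(\Z\Gamma_m\to\Z\Gamma_{m-1})$. The rank of $V_m$ is at least $|\Gamma_m|/2$. Choose integers $1\leq m(k)\leq k$ that take every positive value infinitely often.

For $m=m(k)$, let $\Gamma_m$ freely permute the factors of a product of $m|\Gamma_m|$ copies of $J_k$. The center of this product contains the module $A_k=(V_m/p_kV_m)^m$. The quotient by $A_k$ is a perfect group $P_k$ with $H_2(P_k)=A_k$. Put $G_j=(P_1\times\cdots\times P_j)\rtimes\Gamma_j$.

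For $k\leq j$, the $\Delta_{ij}$-coinvariants of $A_k$ are $A_k$ if $m(k)\leq i$ and zero otherwise. So the spectral sequence of the split extension gives
\[
H_1(K_{ij})=H_1(\Delta_{ij}),\qquad H_2(K_{ij})=H_2(\Delta_{ij})\oplus\bigoplus_{i<k\leq j,\ m(k)\leq i}A_k .
\]
For fixed $i$ these $A_k$ have coprime orders and bounded ranks. Since $\{\Gamma_j\}$ is realizable, $\{G_j\}$ satisfies both conditions above.

Suppose $\{G_j\}$ were realized, and write $H(A)=\varprojlim H_2(N_j;A)$. Apply the same computation to $\ker(G_j\to\Gamma_m)$. It shows that the finitely generated abelian group $H(\Z\Gamma_m)$ maps onto $A_k$ whenever $m(k)=m$. This involves infinitely many primes, so
\[
\tfrac12m|\Gamma_m|\leq\operatorname{rank}H(\Z\Gamma_m)\leq\dim H(\F_p\Gamma_m)\leq|\Gamma_m|\dim H(\F_p).
\]
The last two inequalities use exactness of $\varprojlim$ on stable sequences, together with a filtration of $\F_p\Gamma_m$ whose quotients are trivial modules. For large $m$ this is a contradiction.
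\end{example}

\section{An Open Question}

Theorem \ref{main} gives the same class of towers in every dimension $n\geq6$, and shows that the class is strictly smaller in dimension five. We have not determined that smaller class. It contains all constant towers, since every finitely presented group is the fundamental group of a closed $4$-manifold. Our obstruction uses only Euler characteristics of finite covers, so it says nothing about towers without finite quotients.

\smallskip\noindent
\textbf{Question.} \emph{Which tamely presented towers occur at ends of inward tame $5$-manifolds with compact boundary?}

\end{document}
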